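\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{LM}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\La}{\mathrm{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tA}{\widetilde{A}}

\title{\textbf{First order deformations and distinguished ladders for inner forms of $\GL(n)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields and $D$ a central division $F$-algebra of odd index. Matringe determined the proper ladder representations of $\GL(m,D\otimes_F E)$ which are distinguished by $\GL(m,D)$. The hard case is that of an even number of segments, where his proof computes gamma factors of intertwining periods by a global method. We give a short proof of this theorem which needs no gamma factor, no intertwining operator, no derivative and no globalization. It reduces to two segments. There a first order deformation extends an invariant linear form from the Langlands quotient to the dual of the standard module, and this dual has multiplicity at most one.
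\end{abstract}

\tableofcontents

\section{Introduction}

Let $E/F$ be a quadratic extension of $p$-adic fields, with Galois involution $\theta$ and quadratic character $\eta$, and let $D$ be a central division $F$-algebra of odd index. Then $H=\GL(m,D)$ is the group of fixed points of $\theta$ in $G=\GL(m,D\otimes_F E)$. A representation of $G$ is called distinguished if it carries a nonzero $H$-invariant linear form. This paper gives a new proof of the main theorem of \cite{M21} (Theorem 10.3 there).

\begin{thm*}
Let $\La=\La(\D_1,\dots,\D_{2r})$ be a proper ladder representation of $G$. For $\La$ to be distinguished, it is necessary and sufficient that $\La^\vee\simeq\La^\theta$ and that $\La(\D_r\cup\D_{r+1})$ be $\eta$-distinguished.
\end{thm*}

For $D=F$ the result is due to Gurevich \cite{G15}, after the case of Speh representations in \cite{M14}. Sufficiency follows from the description by Lapid and M\'inguez of the kernel of the map from the standard module to $\La$. The difficulty is necessity. Gurevich obtains it from Bernstein--Zelevinsky derivatives, a tool of the split case. For general $D$, Matringe uses the functional equation of local intertwining periods. He expresses its constant through Asai gamma factors, which requires the global periods of \cite{JLR99,LR03}, the global Jacquet--Langlands correspondence, a globalization of discrete series, and unramified and archimedean computations. He then compares this constant with the poles of periods and of intertwining operators. These techniques are still the ones used in recent work such as \cite{MOY25}, and we know of no other proof when $D\neq F$.

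Here is our argument for necessity. Write $\pi^*=(\pi^\vee)^\theta$. The geometric lemma removes the outer segments in pairs, which leaves the Langlands quotient $Q$ of a standard module $I=\delta\times\delta^*$. There are exact sequences
\[0\to A\to I\to Q\to 0,\qquad 0\to Q\to I^*\to A\to 0,\]
in which $A=\Sigma\times\gamma$, where $\Sigma$ and $\gamma$ correspond to the union and the intersection of the two segments. We prove three facts.
\begin{enumerate}
\item The space of invariant linear forms on $I^*$ has dimension at most one (Lemma \ref{bounds}).
\item If $\Sigma$ is distinguished, then so is $A$ (same lemma). This gives a nonzero invariant form on $I^*$ which vanishes on $Q$.
\item If $Q$ is distinguished, then its invariant form extends to $I^*$. The reason is that $I^*$ is a subquotient of the first order deformation of $I$ along $\nu^s\delta\times\nu^{-s}\delta^*$ (Proposition \ref{identification}). The extension is the derivative at $s=0$ of a family of invariant forms.
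\end{enumerate}
So $Q$ and $\Sigma$ are never both distinguished (Proposition \ref{two segments}). The argument is local, and it treats juxtaposed and overlapping segments together. It yields the theorem with ``not distinguished'' in place of ``$\eta$-distinguished''. The known dichotomy for square-integrable representations, which is also an input of \cite{M21}, serves only to pass from one wording to the other.

Several ideas are borrowed. The proof of sufficiency is Gurevich's, and Lemma \ref{peeling} is a variant of orbit computations in \cite{G15,M21}. Cutting two segments along their intersection, in order to apply multiplicity one to $\gamma\times\gamma$, is an idea of \cite[Section 10.3]{M21}, where it produces a pole of an open period. Reversing an extension by a change of lattice is the device of Ribet's lemma \cite{R76}. The rigidity of square-integrable representations (Lemma \ref{rigid}) is well known; see \cite{V97} for the question of higher extensions. What we believe to be new is the use of the third fact, together with the first, in place of the functional equation.

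Sections \ref{prelim} and \ref{pair} state the earlier results that we use. No result of \cite{M21} is among them.

\section{Notations and preliminaries}\label{prelim}

\subsection{Notations}

As the index of $D$ is odd, $D\otimes_F E$ is a division algebra. For $n\geq 0$ put $G_n=\GL(n,D\otimes_F E)$ and $H_n=\GL(n,D)$. We drop the index when it is clear. Let $\nu$ be the normalized absolute value of the reduced norm of $G_n$. We view $\eta$ as a character of $H_n$ through the reduced norm.

Representations are smooth, complex and of finite length. Standard parabolic subgroups are block upper triangular. Parabolic induction (written $\Ind$ or $\times$) and the Jacquet functors $r_M$ are normalized. The functor $\pi\mapsto\pi^*=(\pi^\vee)^\theta$ is contravariant and exact, and $(\pi_1\times\pi_2)^*\simeq\pi_1^*\times\pi_2^*$. We put
\[d(\pi)=\dim\Hom_H(\pi,\C).\]
Thus $\pi$ is distinguished when $d(\pi)\neq0$, and $d(\pi')\leq d(\pi)$ for a quotient $\pi'$ of $\pi$. We call $\pi$ $\eta$-distinguished when $\Hom_H(\pi,\eta)\neq0$.

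\subsection{Segments and ladders}

The following facts can be found in \cite{T90} and \cite{LM16}. Fix a unitary irreducible cuspidal representation $\rho$. Let $l>0$ be the real number for which $\rho\times\nu^l\rho$ is reducible, and put $\rho_x=\nu^{lx}\rho$ for $x\in\R$. Comparing central characters, we see that
\begin{equation}\label{dual cusp}
(\rho_x)^*\simeq\rho_y\iff \rho^*\simeq\rho\ \text{ and }\ y=-x.
\end{equation}
We say that $x$ \emph{occurs} in $\pi$ if $\rho_x$ is in the cuspidal support of an irreducible subquotient of $\pi$.

A segment is a set $\D=[a,b]=\{a,a+1,\dots,b\}$ of real numbers. We write $\La(\D)=\La[a,b]$ for the unique irreducible quotient of $\rho_a\times\dots\times\rho_b$. The empty segment $[a,a-1]$ gives the trivial representation of $G_0$.
\begin{itemize}
\item For $x\in[a-1,b]$, the representation $\La[a,b]$ is a quotient of $\La[a,x]\times\La[x+1,b]$.
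\item The nonzero Jacquet modules of $\La[a,b]$ for Levi subgroups with two blocks are the $\La[x+1,b]\otimes\La[a,x]$. We call the two factors the upper and the lower part.
\item For $a\leq b$, the central character of $\La[a,b]$ is unitary if and only if $a=-b$. In that case $\La[a,b]$ is square-integrable.
\item If $\D'\subset\D$, then $\La(\D)\times\La(\D')$ is irreducible and isomorphic to $\La(\D')\times\La(\D)$.
\end{itemize}

A \emph{proper ladder} is a sequence of nonempty segments $\D_i=[a_i,b_i]$, $1\leq i\leq t$, contained in one class modulo $\Z$, such that $a_{i+1}<a_i\leq b_{i+1}+1$ and $b_{i+1}<b_i$ for $i<t$. Put $\delta_i=\La(\D_i)$. The standard module $\Sm=\delta_1\times\dots\times\delta_t$ has a unique irreducible quotient $\La=\La(\D_1,\dots,\D_t)$, which determines the $\delta_i$. As $\rho$ varies, these are the proper ladder representations.

The standard module of $\La^*$ is $\delta_t^*\times\dots\times\delta_1^*$, and $\La[a,b]^*$ is the representation attached to $\rho^*$ and $[-b,-a]$. Hence $\La^*\simeq\La$ if and only if
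\[\rho^*\simeq\rho\quad\text{and}\quad a_{t+1-i}=-b_i\ \text{ for all } i.\]
We then call the ladder \emph{symmetric}.

\begin{thm}[{\cite[Theorem 1 (i)]{LM14}}]\label{kernel}
For $1\leq i<t$, let $\Sm_i$ be obtained from $\Sm$ on replacing $\delta_i\times\delta_{i+1}$ by its subrepresentation $\La[a_{i+1},b_i]\times\La[a_i,b_{i+1}]$. Then $\La=\Sm/\sum_i\Sm_i$.
\end{thm}

For inner forms see the introduction of \cite{LM14}. The proof of necessity only uses the case $t=2$, which is in \cite{T90}.

\subsection{Rigidity of square-integrable representations}

\begin{LM}\label{rigid}
Let $Y$ be a representation of a standard Levi subgroup $M$. Suppose that $Y$ has a central character, and that all its irreducible subquotients are isomorphic to one square-integrable representation $\sigma$. Then $Y$ is semisimple.
\end{LM}
\begin{proof}
Jacquet functors are exact, so $Y$ and $\sigma$ have the same exponents. Casselman's criterion holds for every admissible representation with a unitary central character \cite[Section III.1]{W03}. So the matrix coefficients of $Y$ are square-integrable modulo the center. The coefficients against a finite set of generators of $Y^\vee$ embed $Y$ in a finite sum of $L^2$-spaces. Thus $Y$ is unitary and admissible, hence semisimple.
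\end{proof}

\section{Known results on the pair $(G,H)$}\label{pair}

\subsection{Multiplicity one and square-integrable representations}

\begin{prop}[{\cite[Proposition 11]{F91}, \cite[Appendix]{C16}}]\label{mult1}
If $\pi$ is irreducible, then $d(\pi)\leq1$.
\end{prop}

The next result is only needed for the equivalence of (2) and (3) in Theorem \ref{main}. For $D=F$ it is proved in \cite{K04} and \cite[Corollary 1.6]{AKT04}. It holds for all $D$ because the Jacquet--Langlands correspondence preserves distinction \cite[Theorem 1]{BP18} and commutes with $*$ and with twisting by characters.

\begin{prop}\label{dichotomy}
An irreducible square-integrable representation $\Sigma$ with $\Sigma^*\simeq\Sigma$ is distinguished or $\eta$-distinguished, and not both.
\end{prop}

\subsection{The geometric lemma}\label{geom section}

Let $\pi_i$ be a representation of $G_{m_i}$ for $1\leq i\leq t$, and let $P$ be the standard parabolic subgroup of type $(m_1,\dots,m_t)$. By Hilbert's Theorem 90, the $H$-orbit of a flag is determined by its position relative to its Galois conjugate. So $P\backslash G/H$ is indexed by the symmetric $t\times t$ matrices $\m=(m_{ij})$ of nonnegative integers with row sums $m_i$ (compare \cite{JLR99} and \cite[Section 3]{M11}). Let $M_\m=\prod G_{m_{ij}}$ be the standard Levi subgroup with blocks in lexicographic order, and put
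\[H_\m=\{(g_{ij})\in M_\m:\ g_{ji}=\theta(g_{ij})\text{ for all }i,j\}.\]
For a Galois pair the modulus characters cancel, and the geometric lemma of \cite{BZ77} takes the following form.

\begin{prop}[{\cite[Theorem 1.1 and Corollary 6.9]{O17}}]\label{geom}
One has
\[d(\pi_1\times\dots\times\pi_t)\leq\sum_\m\dim\Hom_{H_\m}\bigl(r_{M_\m}(\pi_1\otimes\dots\otimes\pi_t),\C\bigr).\]
\end{prop}

We say that $\m$ \emph{contributes} if its term is nonzero. The Jacquet module then has an irreducible subquotient $\bigotimes\sigma_{ij}$ with a nonzero $H_\m$-invariant form. This means that $\sigma_{ji}\simeq\sigma_{ij}^*$ for $i\neq j$ and that each $\sigma_{ii}$ is distinguished. In particular the central character of $\sigma_{ii}$ is trivial on $F^\times$, hence unitary. So if $\rho^*\simeq\rho$, then for all $i$ and $j$, equal or not,
\begin{equation}\label{pairing}
\sigma_{ij}\simeq\La[x,y]\ \Longrightarrow\ \sigma_{ji}\simeq\La[-y,-x].
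\end{equation}
Whatever occurs in $\sigma_{ij}$ occurs in $\pi_i$. If $\pi_i=\La(\D)$, then $\sigma_{i1},\dots,\sigma_{it}$ are obtained by cutting $\D$ into consecutive, possibly empty, segments, from top to bottom.

\subsection{Closed and open periods}

\begin{prop}[{\cite[Proposition 7.1]{O17}}]\label{closed}
If $\pi_1$ and $\pi_2$ are distinguished, then so is $\pi_1\times\pi_2$.
\end{prop}

Let $\pi$ be irreducible. By restricting functions to the standard maximal compact subgroup, we realize all the representations $I_s=\nu^s\pi\times\nu^{-s}\pi^*$, $s\in\C$, on one space $V$. For $g\in G$ and $f\in V$, the map $s\mapsto I_s(g)f$ is holomorphic with values in a finite dimensional subspace.

\begin{prop}[{\cite[Theorem 2.8]{BD08}}]\label{open}
For $s$ near $0$ there are linear forms $J_s\in\Hom_H(I_s,\C)$ such that $s\mapsto J_s(f)$ is holomorphic for every $f\in V$, and $J_0\neq0$. In particular $\pi\times\pi^*$ is distinguished.
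\end{prop}

Indeed, Blanc and Delorme attach to the natural pairing on $\pi\otimes\pi^*$ a nonzero meromorphic family of invariant forms, with a denominator independent of $f$. One multiplies it by the appropriate power of $s$. We shall not need to know this power.

\section{Distinction of certain induced representations}

In this section and the next, $\rho^*\simeq\rho$.

\begin{LM}\label{peeling}
Let $[a,b]$ be a nonempty segment, and let $\pi$ be a representation in which $-b$ does not occur.
\begin{enumerate}
\item If $a=-b$ and $\La[a,b]\times\pi$ is distinguished, then $\La[a,b]$ is distinguished.
\item If $-b\notin[a,b]$ and $[-b,b']$ is a nonempty segment, then
\[d\bigl(\La[a,b]\times\pi\times\La[-b,b']\bigr)\leq d(\pi),\]
and the left hand side is zero unless $b'=-a$.
\end{enumerate}
\end{LM}
\begin{proof}
Take a contributing matrix $\m$, of size $2$ in (1) and of size $3$ in (2), and take $\sigma_{ij}$ as in Section \ref{geom section}. Let $j$ be minimal with $m_{1j}\neq0$. Then $\sigma_{1j}=\La[x,b]$ for some $x\in[a,b]$, so $\sigma_{j1}=\La[-b,-x]$ by \eqref{pairing}. Hence $-b$ occurs in the $j$-th factor of the product.

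In (1) this forces $j=1$, and then $x=-b$. So $\La[a,b]=\sigma_{11}$ is distinguished.

In (2) it forces $j=3$, so $x=a$. Now $\sigma_{31}=\La[-b,-a]$ is an upper part of $\La[-b,b']$, so $b'=-a$. Thus $\m$ is the antidiagonal matrix. Its term in Proposition \ref{geom} equals $d(\pi)$ by Schur's lemma.
\end{proof}

\section{Ladders with two segments}\label{section two}

A symmetric proper ladder with two segments has the form $([-c,b],[-b,c])$, where $b>c\geq-1/2$ and both $2c$ and $b-c$ are integers. Let $Q$ be the corresponding representation, and put
\[\delta=\La[-c,b],\qquad\Sigma=\La[-b,b],\qquad\gamma=\La[-c,c],\qquad\beta=\La[c+1,b].\]
Then $\delta^*=\La[-b,c]$ and $\beta^*=\La[-b,-c-1]$. When $c=-1/2$, the representation $\gamma$ is the trivial one of $G_0$. Put
\[I=\delta\times\delta^*,\qquad I^*=\delta^*\times\delta,\qquad A=\Sigma\times\gamma.\]
The representation $A$ is irreducible. Theorem \ref{kernel} gives the first exact sequence below, and applying $*$ gives the second:
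\begin{equation}\label{sequences}
0\to A\to I\to Q\to0,\qquad 0\to Q\to I^*\to A\to0.
\end{equation}

\subsection{Invariant linear forms on $I$, $I^*$ and $A$}

\begin{LM}\label{bounds}
One has $d(I)\leq1$ and $d(I^*)\leq1$. If $\Sigma$ is distinguished, then so is $A$.
\end{LM}
\begin{proof}
The first bound is Lemma \ref{peeling} (2), with $\pi$ the trivial representation of $G_0$.

Next, $\delta^*$ is a quotient of $\beta^*\times\gamma$, and $\delta$ is a quotient of $\gamma\times\beta$. The top of the segment of $\beta^*$ is $-c-1$, and $c+1$ occurs neither in $\beta^*$ nor in $\gamma$. So Lemma \ref{peeling} (2) gives
\[d(I^*)\leq d\bigl(\beta^*\times(\gamma\times\gamma)\times\beta\bigr)\leq d(\gamma\times\gamma).\]
As $\gamma\times\gamma$ is irreducible, this is at most $1$ by Proposition \ref{mult1}.

In the same way $d(\Sigma)\leq d(\beta^*\times\gamma\times\beta)\leq d(\gamma)$. So if $\Sigma$ is distinguished then $\gamma$ is, and Proposition \ref{closed} applies to $A=\Sigma\times\gamma$.
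\end{proof}

\subsection{A first order deformation}

Let $R=\C[\e]/(\e^2)$. Let $\sigma$ be a representation of $G_{n_1}\times\dots\times G_{n_k}$ and let $x_1,\dots,x_k\in\R$. We write $\sigma\langle x_1,\dots,x_k\rangle$ for the representation on $\sigma\otimes_\C R$ in which $g=(g_1,\dots,g_k)$ acts by
\[\Bigl(1+\e\sum_i x_i\log\nu(g_i)\Bigr)\sigma(g).\]
Put $\tI=\Ind\bigl((\delta\otimes\delta^*)\langle1,-1\rangle\bigr)$. This is the expansion to first order of the family $I_s=\nu^s\delta\times\nu^{-s}\delta^*$. Explicitly, its space is $V\oplus\e V$, and
\begin{equation}\label{action}
g\cdot(f_0+\e f_1)=I_0(g)f_0+\e\bigl(I_0'(g)f_0+I_0(g)f_1\bigr),
\end{equation}
where a prime denotes the derivative in $s$. Both $\e\tI$ and $\tI/\e\tI$ are copies of $I$. Consider the subquotient
\[X=\{f_0+\e f_1:\ f_0\in A,\ f_1\in V\}\,/\,\e A\]
of $\tI$. It contains $\e\tI/\e A=Q$, and we have an exact sequence
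\begin{equation}\label{X}
0\to Q\to X\to A\to0.
\end{equation}

We shall use two standard facts. First, a representation of a Levi subgroup is the direct sum of its components with a given cuspidal support, and taking such a component is an exact functor. Second, let $\pi_1$ and $\pi_2$ be attached to segments and let $M$ have two blocks. By \cite[Lemma 2.12]{BZ77}, the module $r_M(\pi_1\times\pi_2)$ has a filtration with quotients
\begin{equation}\label{BZ}
(\pi_1^+\times\pi_2^+)\otimes(\pi_1^-\times\pi_2^-),
\end{equation}
one for each way of cutting the $\pi_i$ into upper parts $\pi_i^+$ and lower parts $\pi_i^-$ of the right total sizes. This filtration comes from a filtration of the functor $r_M\circ\Ind$, so it also applies to $\tI$, compatibly with $\e$.

\begin{LM}\label{nonsplit}
The sequence \eqref{X} does not split.
\end{LM}
\begin{proof}
Suppose that $Q$ has a $G$-stable complement in $X$, and let $\tA\subset\tI$ be its preimage. Then $\tA$ contains $\e A$, and its image in $\tI/\e\tI$ is $A$. So $\e\tA=\e A$, the subrepresentation $\tA$ is an $R$-submodule, and $\tA/\e\tA\simeq A$.

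Let $M$ be the standard Levi subgroup on which $\Sigma\otimes\gamma$ is defined. Let $T(\pi)$ be the component of $r_M(\pi)$ with the same cuspidal support as $\Sigma\otimes\gamma$. In a term \eqref{BZ} with this support, $-b$ does not occur in the second factor. So the lower part of $\Sigma$ (for $A$) or of $\delta^*$ (for $\tI$) is empty, and the other lower part is $\gamma$. One term remains in each case:
\[T(A)=\Sigma\otimes\gamma,\qquad T(\tI)=\Ind^M\bigl(\tau\langle1,-1,1\rangle\bigr),\quad\text{where }\tau=\beta\otimes\delta^*\otimes\gamma.\]

We now twist so as to get a central character. Say that $\delta^*$ is a representation of $G_n$ and $\beta$ one of $G_k$, and put $\kappa=(n-k)/(n+k)$. Then
\[k(\kappa+1)+n(\kappa-1)=0\qquad\text{and}\qquad\kappa+1\neq0.\]
Multiply the action of $(g_1,g_2)\in M$ on $T(\tI)$ by $1+\e(\kappa\log\nu(g_1)-\log\nu(g_2))$. This turns $T(\tI)$ into
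\[W=\Ind^M\bigl(\tau\langle\kappa+1,\kappa-1,0\rangle\bigr),\]
on which the center of $M$ acts by a complex character, by the choice of $\kappa$. It turns $T(\tA)$ into an $R$-stable subrepresentation $Y\subset W$ with
\[\e Y\simeq Y/\e Y\simeq\Sigma\otimes\gamma.\]
By Lemma \ref{rigid}, $Y$ is the direct sum of two copies of $\Sigma\otimes\gamma$. Its Jacquet module for the Levi subgroup of $\tau$ is therefore $\tau\oplus\tau$. Evaluation at the identity, $f\mapsto f(1)$, induces an equivariant map from this Jacquet module:
\[\tau\oplus\tau\longrightarrow\tau\langle\kappa+1,\kappa-1,0\rangle.\]
Choose $z$ in the center of $G_k$ with $\nu(z)\neq1$. The element $(z,1,1)$ acts on the source by a scalar $\omega\in\C^\times$, and on the target by $\omega\bigl(1+\e(\kappa+1)\log\nu(z)\bigr)$. Hence $\e f(1)=0$ for all $f\in Y$. As $Y$ is stable under right translations, $\e Y=0$. This is a contradiction.
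\end{proof}

\begin{prop}\label{identification}
The representations $X$ and $I^*$ are isomorphic.
\end{prop}
\begin{proof}
Let $M$ now be the Levi subgroup on which $\delta^*\otimes\delta$ is defined. If $-b$ occurs in the first factor of a term \eqref{BZ} of $r_M(\Sigma\times\gamma)$, then the upper part of $\Sigma$ is all of $\Sigma$, so $b$ occurs there too. But $-b$ occurs in $\delta^*$ and $b$ does not. Hence the component of $r_M(A)$ with the cuspidal support of $\delta^*\otimes\delta$ is zero, and the corresponding components of $r_M(Q)$ and $r_M(X)$ coincide.

By Frobenius reciprocity, the embedding $Q\to I^*$ of \eqref{sequences} thus extends to a map $X\to I^*$. Its kernel meets $Q$ trivially. As $A$ is irreducible, this kernel is either zero or a complement of $Q$, so it is zero by Lemma \ref{nonsplit}. Both $X$ and $I^*$ have length two, so the map is an isomorphism.
\end{proof}

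\subsection{Distinction of the Langlands quotient}

\begin{prop}\label{two segments}
The representations $Q$ and $\Sigma$ are not both distinguished.
\end{prop}
\begin{proof}
Suppose that they are. Take $J_s$ as in Proposition \ref{open} for $\pi=\delta$. Since $d(I)\leq1$, the form $J_0$ is the pull-back of a nonzero invariant form on $Q$, so it vanishes on $A$. Define a linear form on $\tI$ by
\[\lambda(f_0+\e f_1)=J_0'(f_0)+J_0(f_1).\]
For $h\in H$, differentiating $J_s(I_s(h)f_0)=J_s(f_0)$ at $s=0$ gives
\[J_0'(I_0(h)f_0)+J_0(I_0'(h)f_0)=J_0'(f_0).\]
By \eqref{action}, it follows that $\lambda$ is $H$-invariant. It vanishes on $\e A$ but not on $\e\tI$, so it defines an invariant form on $X$ which is nonzero on $Q$.

On the other hand $A$ is distinguished by Lemma \ref{bounds}. So \eqref{X} provides a nonzero invariant form on $X$ which vanishes on $Q$. The two forms are linearly independent, and Proposition \ref{identification} gives $d(I^*)=d(X)\geq2$. This contradicts Lemma \ref{bounds}.
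\end{proof}

\section{Distinction of proper ladders of even length}

Let $(\D_1,\dots,\D_t)$ be a proper ladder with $t=2r$. We use the notations $\delta_i$, $\Sm$, $\Sm_i$ and $\La$ of Section \ref{prelim}, and put $\Sigma=\La(\D_r\cup\D_{r+1})$. We no longer assume that $\rho^*\simeq\rho$. For $D=F$ the next two lemmas are contained in \cite{G15}.

\begin{LM}\label{symmetric}
If $\Sm$ is distinguished, then the ladder is symmetric.
\end{LM}
\begin{proof}
Take a matrix $\m$ which contributes to $\Sm$. It is not diagonal, because at most one $\delta_i$ has a unitary central character. So $\sigma_{ji}\simeq\sigma_{ij}^*$ for some $i\neq j$ with $m_{ij}\neq0$, and $\rho^*\simeq\rho$ by \eqref{dual cusp}. By \eqref{pairing}, the set $\bigcup\D_i$ is then stable under $x\mapsto-x$. Comparing its extreme elements gives $a_t=-b_1$.

This number lies in no $\D_i$ with $i<t$. So Lemma \ref{peeling} (2) shows that $b_t=-a_1$ and that $\delta_2\times\dots\times\delta_{t-1}$ is distinguished. We conclude by induction on $r$.
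\end{proof}

Suppose that the ladder is symmetric. For $j\leq r$, the number $-b_j=a_{t+1-j}$ is smaller than all elements of $\D_j,\dots,\D_{t-j}$. Let $1\leq k\leq r$, and let $\pi$ be a representation in which only elements of $\D_k\cup\dots\cup\D_{t+1-k}$ occur. Then $k-1$ applications of Lemma \ref{peeling} (2) give
\begin{equation}\label{strip}
d(\delta_1\times\dots\times\delta_{k-1}\times\pi\times\delta_{t+2-k}\times\dots\times\delta_t)\leq d(\pi).
\end{equation}

\begin{LM}\label{substandard}
If the ladder is symmetric and some $\Sm_i$ is distinguished, then $\Sigma$ is distinguished.
\end{LM}
\begin{proof}
By \eqref{strip} with $k=\min(i,t-i)$, we may remove the $k-1$ outer pairs of segments. This does not change $\Sigma$, so we may assume that $i=1$ or $i=t-1$.

If $t=2$, then $\Sm_1=\Sigma\times\La(\D_1\cap\D_2)$, and Lemma \ref{peeling} (1) gives the result. If $t>2$, write
\begin{align*}
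\Sm_1&=\La[a_2,b_1]\times\bigl(\La[a_1,b_2]\times\delta_3\times\dots\times\delta_{t-1}\bigr)\times\La[a_t,b_t],\\
\Sm_{t-1}&\simeq\La[a_1,b_1]\times\bigl(\delta_2\times\dots\times\delta_{t-2}\times\La[a_{t-1},b_t]\bigr)\times\La[a_t,b_{t-1}].
\end{align*}
In both products $-b_1=a_t$ occurs only in the last factor. So Lemma \ref{peeling} (2) gives $b_t=-a_2$ if $i=1$, and $b_{t-1}=-a_1$ if $i=t-1$. Each of these contradicts $b_t=-a_1$.
\end{proof}

The theorem of the introduction is the equivalence of (1) and (3) below.

\begin{thm}\label{main}
Let $\La=\La(\D_1,\dots,\D_{2r})$ be a proper ladder representation and $\Sigma=\La(\D_r\cup\D_{r+1})$. The following are equivalent.
\begin{enumerate}
\item $\La$ is distinguished.
\item $\La^\vee\simeq\La^\theta$ and $\Sigma$ is not distinguished.
\item $\La^\vee\simeq\La^\theta$ and $\Sigma$ is $\eta$-distinguished.
\end{enumerate}
\end{thm}
\begin{proof}
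Assume (1). Then $\Sm$ is distinguished, so the ladder is symmetric by Lemma \ref{symmetric}, which means that $\La^\vee\simeq\La^\theta$. Put $Q=\La(\D_r,\D_{r+1})$. The representation
\[\delta_1\times\dots\times\delta_{r-1}\times Q\times\delta_{r+2}\times\dots\times\delta_t\]
is a nonzero quotient of $\Sm$, so it has $\La$ as a quotient and is distinguished. By \eqref{strip} with $k=r$, the representation $Q$ is distinguished. By Proposition \ref{two segments}, $\Sigma$ is not. This proves (2).

Assume (2), and put $\pi=\La(\D_1,\dots,\D_r)$. By symmetry $\pi^*=\La(\D_{r+1},\dots,\D_t)$, so $\pi\times\pi^*$ is a quotient of $\Sm$. Hence $\Sm$ carries a nonzero invariant form by Proposition \ref{open}. This form vanishes on every $\Sm_i$ by Lemma \ref{substandard}, so it descends to $\La$ by Theorem \ref{kernel}. This proves (1).

Finally, $\La^\vee\simeq\La^\theta$ implies $\Sigma^*\simeq\Sigma$, so (2) and (3) are equivalent by Proposition \ref{dichotomy}.
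\end{proof}

\end{document}
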